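\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\sO}{\mathsf O}\newcommand{\sw}{\mathsf w}
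\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title{\bf Quantization of cameral curves\\ with arbitrary turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the quantization of spectral curves by topological recursion to turning
points of any type, for every simple Lie algebra and over a base curve of any genus.
The non-perturbative wave functions of a cameral curve are shown to produce a Lax
equation whose only poles are those of the classical data. Nothing is assumed about
the ramification, the singularities or the behavior at the poles. The underlying
differentials are built from an explicit local factor at each turning point and
satisfy $W$-algebra loop equations. We prove that they have a genus expansion if and
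only if a local invariant $\delta$ vanishes at every turning point. In that case they
are computed by a topological recursion which contains those of Eynard--Orantin and
Bouchard--Eynard.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Topological recursion and turning points}

Applied to the curve $y^2=x$, the topological recursion \cite{EO} returns differentials
$\omega_{g,n}$ which encode intersection numbers on moduli spaces of curves. By
integrating and exponentiating them one obtains the WKB solutions of the Airy equation
\[
(\hbar^2\partial_x^2-x)\,\psi=0 .
\]
Every term of these solutions is singular at the turning point $x=0$, while the equation
is not. The quantum curve conjecture predicts that this cancellation is a general
feature of the recursion.

Bouchard and Eynard proved it for a large class of rational curves \cite{BE17}. In
positive genus the wave function has to be completed by theta functions \cite{EM}. The
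conjecture was then established for the Painlev\'e~1 curve by Iwaki \cite{Iw}, and for
hyperelliptic curves in \cite{EGF,MO}. Eynard, Garcia-Failde, Marchal and Orantin
treated irreducible covers of $\PP^1$ of any degree, and obtained a rational Lax matrix
with the poles of the classical curve \cite[Theorem 7.3]{EGMO}. Their turning points are
all of Airy type, with distinct critical values, and ramified poles are subject to a
genericity condition. Since then, the non-perturbative differentials have been shown to
be KP integrable \cite{ABDKS}, and equations without apparent singularities have been
found for several families of genus one \cite{GZ}.

For a general Lie algebra, spectral curves are replaced by cameral curves. Loop
equations for the corresponding differential systems were derived in \cite{BEM}, and a
cameral recursion was proposed in \cite{BeE}. Higher turning points of types $A$, $D$,
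$E$ appear in the $W$-constraints of simple singularities \cite{BM,Mi} and in higher
Airy structures \cite{BBCCN}. These works do not construct a Lax equation from a general
cameral curve.

\subsection{Main results}

We remove all local hypotheses from the theorem of \cite{EGMO}, and we determine at
which turning points a recursion graded by the genus can do the work.

Let $\g$ be simply laced, let $C$ be a compact Riemann surface, and let $\Sigma\to C$ be
a cameral curve with its Cartan-valued one-form $\lambda$. We assume one global
irreducibility condition, called (I) below. To each turning point we attach a
\emph{local factor}, computed algebraically from the germ of $\lambda$. The local
factors and the Bergman kernel define differentials $\omega_n$. Together with any theta
function of the Prym variety not vanishing at the origin, these define non-perturbative
wave functions $\psi$.

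\begin{enumerate}
\item \emph{Quantization} (Theorem \ref{main}). The wave functions determine a solution
$\Psi$ of a Lax equation $\hbar\,d\Psi=L\Psi$. The connection $\hbar d-L$ on $C$ is
regular at all turning points, has the prescribed poles, and has classical limit
$\lambda$. On $\PP^1$, condition (I) can be dispensed with (Remark \ref{noI}), and the
entries of $\Psi$ are given by the wave functions in the adjoint and in every minuscule
representation (Theorem \ref{sphere}). The theorem of \cite{EGMO} is a special case.

\item \emph{Range of the topological recursion} (Theorem \ref{crit}). The $\omega_n$
have an expansion $\sum_g\hbar^{2g-2+n}\omega_{g,n}$ if and only if every turning point
has $\delta=0$. The $\omega_{g,n}$ are then given by the recursion \eqref{TR}. In type
$A$ the condition says that each branch of the spectral curve is smooth, whatever its
ramification order. If some $\delta$ is positive, the expansion fails at order $\hbar$
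for every choice of local factors.

\item \emph{Other simple Lie algebras} (Theorem \ref{fold}). Quantization extends to
types $B$, $C$, $F_4$ and $G_2$ by folding, under a slightly stronger form of (I).
\end{enumerate}

The proof reads the wave functions as level-one conformal blocks. It uses several known
ideas: the free-field interpretation of the recursion \cite{KO}, the gluing of local
partition functions \cite{Gi}, the description of Airy states by loop group elements
\cite{KS}, and twist fields \cite{BGM}. The comparison of level-one blocks with Prym
theta functions goes back to \cite{BNR} in type $A$, and was studied for other groups in
\cite{LP}. Arbitrary local monodromy becomes tractable once it is factorized into
reflections. This singles out a subalgebra whose basic representation is a single Fock
space.

\subsection{Organization of the article}

Section \ref{s2} describes the classical data. Section \ref{s3} defines the local
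factors and the differentials. Section \ref{s4} derives the loop equations and proves
the criterion. Section \ref{s5} introduces the wave functions, and Section \ref{s6}
builds the Lax system. Section \ref{s7} treats folding, and Section \ref{s8} gives
examples. Two longer arguments are placed in the appendices.

\subsection{General notations}

Until Section \ref{s7}, $\g$ is simple and simply laced, and $G$ is its simply connected
group. We write $\h$, $T$, $W$, $\Delta$, $Q$ and $Q^*$ for a Cartan subalgebra, the
torus, the Weyl group, the roots, the root lattice and the weight lattice. The invariant
form satisfies $(\alpha,\alpha)=2$ and identifies $\h$ with $\h^*$. Its Casimir tensor on
$\h$ is $\Omega$, and $\omega^\beta=(\beta,\omega)$. The letter $x$ is a local
coordinate on $C$, and all residues are taken on $C$. Series in $\hbar$ are formal.

\section{Cameral curves}\label{s2}

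\subsection{Turning points and vanishing lattices}

\begin{definition}[Cameral curve]
A \emph{cameral curve} is a connected Galois cover $\pi:\Sigma\to C$ with group
$\Gamma\subset W$, together with a $\Gamma$-equivariant meromorphic $\h$-valued form
$\lambda=y\,dx$ such that $\lambda^\alpha\not\equiv0$ for every root $\alpha$. We fix a
finite set $\cP\subset C$ outside which $y$ has no pole. The branch points outside $\cP$
are the \emph{turning points}, and they form a set $\cR$. We put $S=\cP\cup\cR$ and
$U=C\setminus S$.
\end{definition}

Let $w_p\in\Gamma$ be the local monodromy at $p\in\Sigma$. By \cite[Lemmas 2, 3]{Ca} it
is a product $s_{\beta_1}\cdots s_{\beta_r}$ of reflections in linearly independent
roots.

\begin{definition}[Vanishing lattices]
Choose such a factorization at one point above each $s\in S$, and put
$Q_p=\bigoplus\Z\beta_i$. Extend this choice by $Q_{wp}=wQ_p$. Let
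$\Delta_p=\Delta\cap Q_p$ and $\h_p=Q_p\otimes\C=(1-w_p)\h$, and let $Q_p^*\subset\h_p$
be the lattice dual to $Q_p$.
\end{definition}

The dual basis satisfies
$(1-w_p)\beta_i^*=s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i$. These vectors form a basis
of $Q_p$, so
\begin{equation}\label{prim}
(1-w_p)\,Q_p^*=Q_p .
\end{equation}
Our only hypothesis is
\begin{equation}\tag{I}
\textstyle\sum_{p}Q_p=Q .
\end{equation}
In type $A$, the lattice $Q_p$ is spanned by the differences of sheets meeting at $p$.
Over $\PP^1$, condition (I) then says that the spectral curve is irreducible.

\begin{remark}\label{noI}
Over $\PP^1$ the $w_p$ generate $\Gamma$. Hence $\Gamma$ lies in the Weyl group of the
reductive subalgebra $\g'\supset\h$ with root lattice $\sum Q_p$. Each simple factor of
$\g'$ inherits a cameral curve satisfying (I). The central part of $\lambda$ is a form on
$\PP^1$, which is simply added to the Lax matrix. So our results quantize every cameral
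curve over $\PP^1$.
\end{remark}

Let $\ft$ be the space of equivariant $\h_p$-valued Laurent series at $p$. Since $w_p$
fixes no nonzero vector of $\h_p$, only non-integer powers of $x$ occur. Thus
$\ft=\ft_+\oplus\ft_-$ according to the sign of the exponent. If $p$ lies above a turning
point, the $\h_p$-component of $y$ belongs to $\ft_+$, and we denote it again by $y$.

\begin{definition}[Smooth turning points]
For $a=\pi(p)\in\cR$ and $r=\rk Q_p$, put
\[
2\delta_a=\sum_{\alpha\in\Delta_p}\ord_x y^\alpha-r .
\]
We call $a$ \emph{smooth} if $\delta_a=0$.
\end{definition}

This is the expression giving the dimension of an affine Springer fiber \cite{Bez}. In
type $A$ it is the sum of the $\delta$-invariants of the branches.

\begin{lemma}\label{grad}
Let $P_1,\dots,P_r$ be basic invariants of the Weyl group of $\Delta_p$. The gradients
$\nabla P_i(y)$ span a $\C[[x]]$-submodule of $\ft_+$ of colength $\delta_a$.
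\end{lemma}

\begin{proof}
The module $\ft_+$ has a homogeneous basis with exponents $m\in(0,1)$, and the form pairs
$m$ with $1-m$. Its Gram determinant therefore has order $r$. The Gram determinant of the
gradients is a nonzero multiple of $\prod_{\alpha\in\Delta_p}y^\alpha$, which has order
$r+2\delta_a$.
\end{proof}

\subsection{Cycles, Bergman kernel and theta functions}

An \emph{arc} is a symbol $\alpha\otimes c$, where $\alpha$ is a root and $c$ is a path in
$\pi^{-1}(U)$. We also allow $c$ to start at a point $p$ above $S$ when
$\alpha\in\Delta_p$, and then call the arc a \emph{thimble}. We identify
$w\alpha\otimes wc$ with $\alpha\otimes c$ for $w\in\Gamma$.

A \emph{chain} $\gamma$ is a finite sum of arcs. Its boundary is the $Q$-valued divisor of
its endpoints over $U$, taken modulo $\Gamma$. Chains without boundary are \emph{cycles}.
We set $\int_{\alpha\otimes c}\omega=\int_c\omega^\alpha$. If $\omega$ has a pole at the
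origin $p$ of a thimble, we write $\alpha=(1-w_p)\mu$ with $\mu\in\h_p$, and integrate
$\omega^\mu$ along $c-w_p^{-1}c$, deformed so as to avoid $p$.

The space $\mathbb H=(H_1(\Sigma,\R)\otimes\h_\R)_\Gamma$ carries the symplectic form
\[
(\beta\otimes c)\cdot(\beta'\otimes c')=\sum_{w\in\Gamma}(\beta,w\beta')\,(c\cdot wc').
\]
The classes of cycles form a lattice $\Lambda\subset\mathbb H$. Fix a symplectic basis
$(\cA_j,\cB_j)_{j\le\bar g}$ of $\Lambda\otimes\mathbb Q$. Let
$\eta=(\eta_j)$ be the holomorphic equivariant forms dual to the $\cA_j$, and put
$\eta(\gamma)=\int_\gamma\eta$.

The \emph{Bergman kernel} $B$ is the symmetric $\h\otimes\h$-valued bidifferential which
is equivariant in each variable, has zero $\cA$-periods, and whose only poles are
$\Omega\,dx\,dx'/(x-x')^2$ on the diagonal and its $\Gamma$-translates. As usual
$\oint_{\cB_j}B=2\pi i\,\eta_j$. The form $\omega_\gamma=\int_\gamma B$ has simple poles
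with residue divisor $\partial\gamma$, and it is holomorphic above $S$.

\begin{definition}[Theta functions]
For $\gamma\in\Lambda$, let $n(\gamma)$ be its vector of $\cB$-coordinates. A \emph{theta
function} is an entire function $\Theta\not\equiv0$ on $\C^{\bar g}$ such that, for some
constants $\chi(\gamma)\ne0$,
\begin{equation}\label{theta}
\Theta(u+\eta(\gamma))=\chi(\gamma)\,e^{-2\pi i\,n(\gamma)\cdot u}\,\Theta(u),
\qquad\gamma\in\Lambda .
\end{equation}
\end{definition}

Appendix \ref{appA} shows that $\Lambda$ is integral, and unimodular when $C=\PP^1$. In
that case, for an integral symplectic basis, the theta functions are the multiples of
$e^{2\pi i\nu\cdot u}\theta(u+u_0)$. Here $\theta$ is Riemann's function, and
$\nu,u_0\in\C^{\bar g}$ are arbitrary.

\section{Local factors and differentials}\label{s3}

\subsection{The local model}

Fix $p$ above a point of $S$, and center $x$ there. Let $\fl\subset\g$ be the semisimple
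subalgebra with roots $\Delta_p$, and $\mathsf L$ its simply connected group. The lifts
$\dot w\in\mathsf L$ of $w_p$ have finite order and are conjugate under the maximal
torus. Write $\dot w=e^{2\pi i\rho}$ with $\rho\in\fl$ conjugate to a point of the
fundamental alcove.

The map $\Ad(x^{-\rho})$ makes equivariant functions single valued. We use it to view
$\ft$ as a Cartan subalgebra of $\fl((x))$, with orthogonal complement $\ft^\perp$. It
turns $\lambda$ into a $\g$-valued form $\varphi$, and $d$ into
\[
\nabla_0=d+\rho\,\frac{dx}{x}.
\]
Since $\rho$ is $\dot w$-invariant, it lies in $\ft^\perp$.

If $[\rho,e]=me$, give $x^ke$ the degree $k+m$. As $|m|\le1$ on $\fl$, elements of
positive degree lie in $\fl[[x]]$, and elements of negative degree lie in $\fl[x^{-1}]$.
This applies to $\ft_+$ and $\ft_-$. In particular $\varphi$ is holomorphic at turning
points.

Let $V(\fl)$ be the basic representation, with vacuum $\vac$, dual covector $\vac^*$ and
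vertex operators $\cY(v,x)$. The current $J(x)$ has modes $J(X)=\Res(J(x),X)$, and
\[
[J(X),J(X')]=J([X,X'])+\Res(dX,X').
\]
For a group-valued function $K$, the Taylor series $K_x(t)=K(x+t)$ acts on $V(\fl)$. The
commutator formula gives
\begin{equation}\label{cov}
e^{J(X)}\,\cY(v,x)\,e^{-J(X)}=\cY\big((e^X)_x\,v,\,x\big),\qquad
e^{-J(X)}(d+J)\,e^{J(X)}=e^X(d+J)\,e^{-X}.
\end{equation}
The same holds in $V(\g)\supset V(\fl)$.

Put $J^0(X)=J(X)-\Res(\rho,X)\,dx/x$. These operators have the cocycle
$\Res(\nabla_0X,X')$, and $J^0=J$ on $\ft$. For a root vector $e_\beta$, let
$e_\beta(z)=(J^0(x),\Ad(x^{-\rho})e_\beta)$.

We use the theorem of Kac--Peterson and Lepowsky \cite{KP,Le}. It states that $V(\fl)$ is
a sum of $d$ Fock modules of the Heisenberg algebra $J(\ft)$, where
$d^2=[Q_p:(1-w_p)Q_p^*]$. By \eqref{prim}, $d=1$.

So $V(\fl)$ is the space of polynomials in a holomorphic form $\upsilon=d\xi$,
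$\xi\in\ft_+$. An element $\xi_-\in\ft_-$ multiplies by $\Res(\xi_-,\upsilon)$, and an
element $\xi_+\in\ft_+$ differentiates in the direction $d\xi_+$. The vacuum is the
constant $1$. The covector $\vac^*$ is evaluation at $0$, because
$\ft_-\subset\fl[x^{-1}]$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] For $Z\in\ft^\perp$,
\begin{equation}\label{star}
J^0(Z)\vac=-\Res\,(\rho,e^{\ad\xi}Z)\,\frac{dx}{x}.
\end{equation}
\item[(b)] For $\beta\in\Delta_p$ we have
$e_\beta(z)\vac=c_\beta\,e^{\xi^\beta(z)}\,dx/x$, with $c_\beta\ne0$.
\item[(c)] The element $\rho$ is determined by $\dot w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The value at $d\xi$ is
$\vac^*e^{J(\xi)}J^0(Z)\vac=\vac^*J^0(e^{\ad\xi}Z)\vac$. The cocycle does not contribute,
since $\nabla_0\xi\in\ft\,dx$. Now use that $\vac^*J(X)\vac=0$ for all $X$.

(b) Part (a) gives the formula with $c_\beta=-(\rho,e_\beta)$. We have
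$[J(\xi'),e_\beta(z)]=\xi'^{\beta}(z)\,e_\beta(z)$ for $\xi'\in\ft$, and $\ft_-$ generates
$V(\fl)$ from $\vac$. So $c_\beta=0$ would make the field $e_\beta(z)$ vanish, which is
absurd.

(c) Suppose that $[\rho,e]=e\ne0$. Then $x^{-1}e$ has degree zero, so $J(x^{-1}e)\vac$ is
killed by $\ft_+$ without being a multiple of $\vac$. This is impossible. Hence $\dot w$
and $\rho$ have the same centralizer. Two choices of $\rho$ are conjugate under that
centralizer, so they are equal.
\end{proof}

Part (b) and the commutation rule used in its proof describe every $J(X)$ explicitly as
an operator on polynomials.

\subsection{Definition of the differentials}

\begin{definition}[Local factors]
Let $a\in\cR$. Suppose that $X\in\hbar\,\fl((x))[[\hbar]]$ has convergent coefficients,
and that
\[
e^{-X}(\hbar\nabla_0-\varphi)\,e^{X}=\hbar d-A_a
\]
with $A_a$ holomorphic. Then $f_a=e^{J(X)}\vac$ is called a \emph{local factor} at $a$.
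\end{definition}

\begin{lemma}\label{wkb}
Every turning point has a local factor with $A_a=\varphi$, which we call canonical.
\end{lemma}

\begin{proof}
Start from $\hbar d-\varphi=\hbar\nabla_0-\varphi-\hbar\rho\,dx/x$. The operator $\ad y$ is
invertible on $\ft^\perp$, and $\nabla_0$ preserves both $\ft$ and $\ft^\perp$. Successive
gauge transformations $e^{\hbar^kZ_k}$, with uniquely determined $Z_k\in\ft^\perp$,
therefore remove the $\ft^\perp$-component order by order.

What remains is $\hbar\nabla_0-\varphi-\sum_k\hbar^k\lambda_k$ with $\lambda_k\in\ft\,dx$.
Here $\lambda_1=0$, because $\rho\in\ft^\perp$. Each $\lambda_k$ has a unique primitive in
$\ft$, since no integer exponent occurs. A last gauge transformation, with logarithm in
$\hbar\,\ft[[\hbar]]$, removes these terms.
\end{proof}

Choose local factors and let $f=\prod_af_a$. At each order in $\hbar$, this is a
polynomial in the linear forms $\Res(\xi,\upsilon)$, where $\upsilon$ now has a germ above
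each turning point. Sum over all ways of replacing disjoint pairs of linear factors
$\Res(\xi,\upsilon)\Res(\xi',\upsilon)$ by $\Res\Res(\xi\otimes\xi',B)$. Call the result
$\cZ(\upsilon)$. The singular part of $B$ does not contribute, as $\xi,\xi'\in\ft_-$.

\begin{definition}[Differentials]
Write $\log\cZ=\sum_n\frac1{n!}F_n(\upsilon,\dots,\upsilon)$. For $n\ge1$, set
\[
\omega_n(z_1,\dots,z_n)=F_n\big(B(\cdot,z_1),\dots,B(\cdot,z_n)\big).
\]
\end{definition}

The form $\Res(\xi,B(\cdot,z))$ has polar part $-d\xi$ and zero $\cA$-periods. So the
$\omega_n$ are symmetric, normalized, of order $O(\hbar)$, and have poles only above
$\cR$. Their polar parts determine the $F_n$.

\section{Loop equations and topological recursion}\label{s4}

\subsection{Loop equations}

The invariant subspace $V(\fl)^{\mathsf L}$ is the $W$-algebra of $\fl$. Its elements are
differential polynomials in the Cartan current. It contains elements $\sw_1,\dots,\sw_r$
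of conformal weights $d_i=\deg P_i$, of the form
\[
\sw_i=P_i(J)+\text{terms containing derivatives};
\]
see \cite{FKRW} and \cite[\S2]{BM}. The involution $J\mapsto-J$ preserves the
$W$-algebra. We may therefore assume that each monomial of $\sw_i$ contains an even
number of derivatives.

\begin{remark}
Explicit invariants are the Taylor coefficients in $t$ of
$\sum_\mu\exp\int_x^{x+t}J^\mu$, summed over the weights of a minuscule representation.
One may also sum over the roots, after adding $t^2(J(x+t),J(x))$ \cite{BM}. Their
derivative-free parts are power sums, and these generate the Weyl invariants \cite{Me}.
\end{remark}

Define an operator $\widehat\sw_i(z)$ on functions of $\upsilon$ as follows. In $\sw_i$,
substitute
\[
J\,dx\;\longmapsto\;\hbar^{-1}\lambda(z)+\upsilon(z)+\partial_{B(\cdot,z)},
\]
with the directional derivatives placed on the right. Then sum over Wick contractions
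with the kernel $B-\Omega\,dx\,dx'/(x-x')^2$.

\begin{proposition}[Loop equations]\label{loop}
At every turning point, and for every local factor, $\widehat\sw_i(z)\cZ$ has no pole.
\end{proposition}

\begin{proof}
For a connection $d-A$ with horizontal frame $K$, put
$\sw_i^A(x)=\cY(K_x\sw_i,x)$. As $\sw_i$ is invariant, we may replace $K(x+t)$ by
$K(x+t)K(x)^{-1}$. So $K_x\sw_i$ is a polynomial in $A$ and its derivatives. Hence
$\sw_i^A(x)\vac$ has no pole when $A=A_a/\hbar$.

By \eqref{cov}, $\sw_i^{A'}(x)f_a$ has no pole for $d-A'=\nabla_0-\varphi/\hbar$. A
horizontal frame of this connection is $x^{-\rho}e^{\int\lambda/\hbar}$, and the second
factor shifts the Cartan current by $\lambda/\hbar$.

On polynomials, the Cartan current is $\upsilon(z)+\partial_{B_0(\cdot,z)}$ and has
contraction $B_0$. Here $B_0$ is the singular part of $B$ at $(p,p)$, written in a root
of $x$. The passage from $f$ to $\cZ$ is the exponential of the Laplacian with kernel
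$B-B_0$. Conjugation by it replaces $B_0$ by $B$, both in the current and in the
contraction.
\end{proof}

\subsection{The criterion}

Suppose we are given forms $\omega_{g,n}$, with $\omega_{0,1}=\lambda$ and
$\omega_{0,2}=B$. Let $I=(z_1,\dots,z_n)$. In each monomial of $\sw_i$, group the factors
$J$ into blocks in all possible ways, and distribute the points of $I$ among the blocks.

A block with $k$ arguments in total contributes
$\sum_{g'}\hbar^{2g'-2+k}\omega_{g',k}$. The double pole of $B$ is subtracted when both
arguments come from $\sw_i$. The coefficient of $\hbar^{2g+n-d_i}$ then has the form
\begin{equation}\label{Wgn}
\big(\nabla P_i(y),\,\omega_{g,n+1}(z,I)\big)/dx+\mathcal W^i_{g,n}(z;I),
\end{equation}
where $\mathcal W^i_{g,n}$ involves only forms with $2g'-2+n'<2g-1+n$. Let
$\theta_1,\dots,\theta_r\in\ft$ be the basis dual to the $\nabla P_i(y)$.

\begin{theorem}[Range of the topological recursion]\label{crit}
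The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every turning point is smooth.
\item[(ii)] For some choice of local factors, $\omega_n=O(\hbar^2)$ for all $n\ge4$.
\item[(iii)] For every choice of local factors,
$\omega_n=\sum_{2g-2+n>0}\hbar^{2g-2+n}\omega_{g,n}$.
\end{enumerate}
When they hold, the $\omega_{g,n}$ are given by the topological recursion
\begin{equation}\label{TR}
\omega_{g,n+1}(z_0,I)=-\sum_{a\in\cR}\sum_{i}\Res_{a}
\Big(\int_p^zB(z_0,\cdot),\,\theta_i(z)\Big)\,\mathcal W^i_{g,n}(z;I)\,dx .
\end{equation}
In particular, this recursion produces symmetric differentials.
\end{theorem}

For $\fl=\mathfrak{sl}_2$, formula \eqref{TR} is the recursion of \cite{EO}. For
$\fl=\mathfrak{sl}_k$, the loop equations are those solved by the recursion of
\cite{BE13}; see \cite{BBCCN}.

\begin{proof}
Clearly (iii) implies (ii).

\medskip\noindent\emph{(i) implies (iii) and \eqref{TR}.}
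Write $F=\log\cZ=\sum_{k\ge1}\hbar^kF^{(k)}$. The coefficient of $\hbar^{k+1}$ in
$\hbar^{d_i}e^{-F}\widehat\sw_ie^F$ is
\[
\big(\nabla P_i(y),\,\partial_{B(\cdot,z)}F^{(k)}\big)/dx
+\text{terms depending only on }F^{(1)},\dots,F^{(k-1)} .
\]
By Lemma \ref{grad}, the gradients form a basis of $\ft_+$. The module dual to $\ft_+$ is
$x^{-1}\ft_+$, and $x^{-1}\ft_+\,dx$ is the space of holomorphic forms. So the loop
equations determine the polar parts of $\partial_{B(\cdot,z)}F^{(k)}$. They thus
determine $F^{(k)}$ up to a constant.

By the parity of $\sw_i$, the expression $\hbar^{d_i}e^{-F}\widehat\sw_ie^F$ is a
polynomial in $\hbar^2$, in $\hbar\upsilon$, and in the derivatives of $\hbar^2F$ with
respect to $\hbar\upsilon$. By induction on $k$, the nonconstant monomials of $F^{(k)}$
have degrees $n=k+2-2g$ with $g\in\Z_{\ge0}$. This is (iii).

Now evaluate the loop equations on linear combinations of the $B(\cdot,z_j)$. They say
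that \eqref{Wgn} has no pole. Hence $\omega_{g,n+1}$ has the same polar part as
$-\sum_i\theta_i\mathcal W^i_{g,n}\,dx$. A normalized form without residues is recovered
from its polar parts by the kernel $\int^zB$, and this gives \eqref{TR}.

\medskip\noindent\emph{(ii) implies (i).}
Fix $a$ and write $X=\hbar X_1+\cdots$. Wick contractions preserve terms of top degree.
So (ii) implies that the polynomial $J(X_1)\vac$ has degree at most $3$. Let $Z$ be the
$\ft^\perp$-component of $X_1$. Then $J^0(Z)\vac$ also has degree at most $3$.

Put $Y=\rho/x$, and let $\cM$ be the projection of $\fl[[x]]$ onto $\ft^\perp$. Consider
the commutative algebra of operators on $\ft^\perp$ generated by $\C[[x]]$ and
$\ad\ft_+$. It preserves $\cM$. Let $\fm$ be its ideal generated by $\ad\ft_+$. The
elements of $\fm$ are topologically nilpotent. We shall use the standard fact that
$J(X')\vac\in\C\vac$ only if $X'\in\fl[[x]]$.

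\smallskip\emph{Step 1: $\cM=\fm Y$.}
For $\xi\in\ft_+$ we have $\partial_x\xi+[Y,\xi]\in\ft$. So $[\xi,Y]$ is the projection
of $\partial_x\xi\in\fl[[x]]$, and $\fm Y\subset\cM$. Conversely, let
$Z'\in\ft^\perp$ be orthogonal to $\fm Y$ for the residue pairing. By \eqref{star},
$J^0(Z')\vac$ is constant. So $Z'\in\fl[[x]]$, and $Z'$ is orthogonal to $\cM$. A finitely
generated $\C[[x]]$-submodule equals its double orthogonal, whence $\cM\subset\fm Y$.

\smallskip\emph{Step 2: $\dim\cM/\fm\cM\le r$.}
We have $xY=\rho\in\cM$, so $x\cM=\fm\,xY\subset\fm\cM$. Thus $\xi\mapsto[\xi,Y]$ maps
$\ft_+/x\ft_+$ onto $\cM/\fm\cM$.

\smallskip\emph{Step 3: $\fm^2Z\subset\cM$.}
For $\xi,\xi'\in\ft_+$, the polynomial $J^0([\xi,[\xi',Z]])\vac$ is a second derivative of
$J^0(Z)\vac$. It has degree at most $1$. So it equals $J(\xi_-)\vac$ plus a constant, for
some $\xi_-\in\ft_-$. Therefore $[\xi,[\xi',Z]]-\xi_-\in\fl[[x]]$.

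\smallskip\emph{Step 4.}
The absence of a pole in $A_a$ at order $\hbar$ reads $[y,X_1]\in Y+\fl[[x]]$. By Step 1
we get $[y,Z]=\kappa Y$ with $\kappa\in1+\fm$, and $\kappa$ is invertible. By Step 3,
\[
\fm\cM=\fm^2\kappa Y=[y,\fm^2Z]\subset[y,\cM].
\]
Together with Step 2, this gives
\[
r\ \ge\ \dim\cM/[y,\cM]\ =\ \ord_x\det(\ad y|_{\ft^\perp})\ =\ r+2\delta_a .
\]
Hence $\delta_a=0$.
\end{proof}

\section{Non-perturbative wave functions}\label{s5}

\subsection{Definition}

We first define the regularized exponential $\cE(\gamma)$ of
$\frac12\int_\gamma\int_\gamma B$. For a single arc, and for each endpoint $z$ over $U$
with charge $\beta=\pm\alpha$, we require
\begin{equation}\label{dE}
d_z\log\cE(\gamma)=\lim_{z'\to z}\Big(\omega_\gamma^\beta(z')-\frac{2\,dx'}{x'-x}\Big).
\end{equation}
We normalize $\cE\sim dx\,dx'/(x-x')^2$ when an ordinary arc shrinks to a point, and
$\cE\sim dx/x$ when a thimble shrinks to $p$.

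The second normalization is consistent with \eqref{dE}. Let $\zeta$ be a root of $x$ that
is a coordinate at $p$, rotated by $\epsilon$ under $w_p$. In this coordinate the
singular part of \eqref{dE} is
\[
\sum_{k\ne0}\frac{(w_p^k\alpha,\alpha)}{1-\epsilon^k}\,\frac{d\zeta}{\zeta}
=-\frac{d\zeta}{\zeta}.
\]
To see this, pair $k$ with $-k$ and use $\sum_kw_p^k\alpha=0$.

For an ordered sum of arcs we put
\[
\cE\Big(\sum_k\gamma_k\Big)=\prod_k\cE(\gamma_k)\prod_{k<l}\exp\int_{\gamma_k}\omega_{\gamma_l}.
\]
This again satisfies \eqref{dE}. When endpoints with charges $\beta_i$ collide, we divide
by $\prod_{i<j}(x_i-x_j)^{(\beta_i,\beta_j)}$ and take the limit, which is finite and
nonzero.

Let $\mathbf e=\sum_j\epsilon_j\,\mathrm{ev}_j$ be a formal combination of evaluations
$\omega\mapsto\omega^{H_j}(z_j)$, with $H_j\in\h$ and $\epsilon_j^2=0$. We abbreviate
\[
\mathcal G(\gamma;\mathbf e)=\cE(\gamma)
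\exp\big(\omega_\gamma(\mathbf e)+\tfrac12B(\mathbf e,\mathbf e)\big).
\]

\begin{definition}[Wave functions]
For a theta function with $\Theta(0)\ne0$, set
\begin{equation}\label{psi}
\psi(\gamma;\mathbf e)=\mathcal G(\gamma;\mathbf e)\,
\frac{\cZ\big(\omega_\gamma+B(\cdot,\mathbf e)+\eta\cdot\partial_u\big)\,
\Theta\big(u+\eta(\gamma)+\eta(\mathbf e)\big)}
{\cZ(\eta\cdot\partial_u)\,\Theta(u)}\bigg|_{u=0}.
\end{equation}
We write $\psi(\gamma)=\psi(\gamma;0)$. We denote by $\omega^{\rm NP}$ the $\h$-valued form
given by the part of $\psi(0;\mathbf e)$ which is linear in $\mathbf e$.
\end{definition}

These are power series in $\hbar$. Up to a constant factor,
\[
\cZ(\omega_\gamma+\eta\cdot\partial_u)=
\exp\sum_{n\ge1}\frac1{n!}\Big(\int_\gamma+\frac1{2\pi i}\sum_j\partial_{u_j}\oint_{\cB_j}\Big)^n\omega_n .
\]
So $e^{\int_\gamma\lambda/\hbar}\psi(\gamma)$ has the usual form of a non-perturbative wave
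function \cite{EM,EGMO}, divided by the partition function.

\subsection{Conformal blocks}

Lift the cover $\Sigma$ to a flat bundle on $U$ whose structure group is the normalizer
of $T$. Near each point of $S$ we require it to be the local model, with horizontal frame
$x^{-\rho}$. The obstruction lies in the twisted cohomology group
$H^2_c(U,T)\cong T_\Gamma$. This group is trivial, because (I) gives $\h_\Gamma=0$. The
local models extend the bundle to a holomorphic $G$-bundle $P_0$ on $C$, with a
meromorphic connection $\nabla_0$.

A \emph{block} is a linear form $\Phi$ on $\bigotimes_{s\in S}V(\g)$ which vanishes on the
image of $\sum_sJ^0_s(X)$, for every meromorphic section $X$ of $\ad P_0$ with poles in
$S$. The bundle $P_0$ is algebraically trivial on $U$. By a change of local frames and the
residue theorem, these are therefore the ordinary level-one vacuum blocks. We use three
standard facts.

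\begin{itemize}
\item[(F1)] The space of blocks has dimension $|Q^*/Q|^{g(C)}$ \cite{TUY,Fa}.

\item[(F2)] Vectors $v_i\in V(\g)$ can be inserted at distinct points of $U$, in a
$\nabla_0$-horizontal frame. The resulting correlators are holomorphic and obey the
operator product expansions of $V(\g)$. Near a point of $S$, the insertion of $v$ is given
by the field $\cY((x^{-\rho})_x\,v,x)$ \cite{TUY,FBZ}.

\item[(F3)] $V(\g)$ is the lattice vertex algebra of $Q$ \cite{FK}. In particular
$\partial e^\beta={:}J^\beta e^\beta{:}$, and $e^\beta(x)e^{\beta'}(x')$ has leading term
$\pm(x-x')^{(\beta,\beta')}e^{\beta+\beta'}(x')$.
\end{itemize}

We attach an insertion $\sO(\gamma)$ to each chain. For an ordinary arc from $z'$ to $z$
it is $e_\alpha(z)e_{-\alpha}(z')$, where the root vectors are horizontal along the path
and $(e_\alpha,e_{-\alpha})=1$. For a thimble it is $e_\alpha(z)$, normalized by
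$c_\alpha=1$ in Lemma \ref{local}(b).

For a sum of arcs we take the product, with the same convention at collisions as for
$\cE$. By (F3), $\sO(\gamma)$ is a nonzero multiple of the product of the fields
$e^\beta(z)$ over the boundary $\partial\gamma$. Let $\langle\cdot\rangle$ denote
correlators in the state $\bigotimes\vac$.

\begin{proposition}\label{boson}
Assume {\rm(I)}. For every theta function $\Theta$ there are a bundle $P_0$ and a block
$\Phi$ such that, for all $\gamma$ and $\mathbf e$,
\begin{equation}\label{bos}
\big\langle\sO(\gamma)\,e^{J(\mathbf e)}\big\rangle
=\mathcal G(\gamma;\mathbf e)\,\Theta\big(\eta(\gamma)+\eta(\mathbf e)\big).
\end{equation}
\end{proposition}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

Now put $f_a$ in place of $\vac$ at each turning point, and divide by the value of $\Phi$
on this state. That value is $\Theta(0)+O(\hbar)$, so it is invertible. Denote the new
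correlators by $\langle\cdot\rangle_\hbar$.

Each $f_a$ is obtained from $\vac$ by a polynomial in the $J(\xi)$, $\xi\in\ft_-$, and
these operators are residues of Cartan currents. Taking such residues in \eqref{bos}
produces exactly the contractions which define $\cZ$. Therefore
\begin{equation}\label{qbos}
\big\langle\sO(\gamma)\,e^{J(\mathbf e)}\big\rangle_\hbar=\psi(\gamma;\mathbf e).
\end{equation}

\section{Lax system and quantum curve}\label{s6}

\subsection{The Lax system}

Let $z$ run over the universal cover of $U$. By (I), each root $\alpha$ is a sum of roots
$\beta_k\in\Delta_{p_k}$. Join each $p_k$ to $z$, and let $\gamma_\alpha(z)$ be the
resulting sum of thimbles. Its boundary is $\alpha[z]$.

\begin{theorem}[Quantization]\label{main}
Consider a cameral curve satisfying {\rm(I)}, with arbitrary turning points. Choose any
local factors and any theta function with $\Theta(0)\ne0$. There are nonzero root vectors
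$e_\alpha$, independent of $z$ and $\hbar$, with the following property.

Let $M$ be the $\g[[\hbar]]$-valued form with Cartan part $\omega^{\rm NP}$ and
$(M,e_\alpha)=\psi(\gamma_\alpha(z))$. Let $\widehat\Psi$ be the $G$-valued solution of
$d\widehat\Psi=\widehat\Psi M$ which equals $1$ at a base point. Then
$\Psi=\widehat\Psi\,e^{\int\lambda/\hbar}$ solves
\[
\hbar\,d\Psi=L\Psi,\qquad L=\Ad(\widehat\Psi)(\lambda+\hbar M),
\]
and $L$ has the following properties.
\begin{enumerate}
\item[(i)] $L$ is a meromorphic form on the universal cover of $C$, automorphic under a
representation $\pi_1(C)\to G(\C[[\hbar]])$. It has no pole except above $\cP$.
\item[(ii)] Near a point of $\cP$, the connection $\hbar d-L$ is holomorphically gauge
equivalent to $\hbar\nabla_0-\varphi$. In particular, if $m\ge1$ and $x^my$ is
holomorphic there, then $L$ has a pole of order at most $m$.
\item[(iii)] Over $U$, the form $L|_{\hbar=0}$ is conjugate to $\lambda$.
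\end{enumerate}
For $C=\PP^1$, the form $L$ is thus a rational Lax matrix with poles only in $\cP$.
\end{theorem}

\begin{proof}
Take $P_0$ and $\Phi$ from Proposition \ref{boson}, and fix a $\nabla_0$-horizontal frame
$K$. Define $e_\alpha$ by $\sO(\gamma_\alpha(z))=e_\alpha(z)$ in this frame. By
\eqref{qbos}, $M=\Ad(K^{-1})N$, where $N=\langle J^0\rangle_\hbar$ is a single-valued
one-form on $U$ with values in $\ad P_0$.

Consider the connection $\nabla^\Theta=\nabla_0+N$. In the local frame at $s\in S$ it
reads $d+\langle J\rangle_\hbar$. Let $X$ be the element defining the local factor at
$s$, with $X=0$ if $s\in\cP$. By \eqref{cov},
\[
\nabla^\Theta=e^X(d+\widetilde J\,)\,e^{-X},\qquad
\widetilde J=\frac{\Phi(\cdots\otimes e^{J(X)}J(x)\vac\otimes\cdots)}
{\Phi(\cdots\otimes e^{J(X)}\vac\otimes\cdots)} .
\]
The form $\widetilde J$ has no pole, because $J(x)\vac$ has none.

Let $E$ be the $\nabla^\Theta$-horizontal frame which agrees with $K$ at the base point.
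Near $s$ it equals $e^XE_s$, with $E_s$ holomorphic and invertible. So the monodromy of
$E$ factors through $\pi_1(C)$.

The function $E^{-1}K$ satisfies $d(E^{-1}K)=E^{-1}K\,M$, so it equals $\widehat\Psi$.
Hence $\hbar d-L$ is the connection $\hbar\nabla_0-\varphi$, written in the frame $E$.
This gives the automorphy. Near $s$ we get
\[
\hbar d-L=E_s^{-1}\,e^{-X}(\hbar\nabla_0-\varphi)\,e^X\,E_s .
\]
At a turning point the right side is $E_s^{-1}(\hbar d-A_s)E_s$, which has no pole. At a
point of $\cP$ it gives (ii). Statement (iii) is clear from the formula for $L$.
\end{proof}

\subsection{Explicit solutions on the sphere}

Let $C=\PP^1$, with affine coordinate $x$. Then no integration is needed to find
$\widehat\Psi$.

For $\mu\in\h$ and a path $c$ in $\pi^{-1}(U)$, define $\psi_\mu(c)$ by \eqref{psi} with
$\gamma=\mu\otimes c$ and $\mathbf e=0$, and with $\cE$ replaced by
\[
\exp\frac12\int_c\int_c\Big(B^{\mu\mu}-(\mu,\mu)\frac{dx_1\,dx_2}{(x_1-x_2)^2}\Big).
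\]
This is defined for short paths and extended by analytic continuation.

\begin{theorem}\label{sphere}
For all roots $\alpha$ and $\beta$,
\[
\psi\big(\gamma_\alpha(z)+\gamma_\beta(z')\big)-\psi(\gamma_\alpha(z))\,\psi(\gamma_\beta(z'))
=\big(\Ad\widehat\Psi(z)e_\alpha,\ \Ad\widehat\Psi(z')e_\beta\big)\frac{dx\,dx'}{(x-x')^2}.
\]
The same holds in the Cartan directions, with evaluations in place of chains. Moreover,
let $v_\mu$ be a weight vector of a minuscule representation, and $v_\mu^*$ the dual
weight vector. For the path $c$ from $z'$ to $z$,
\begin{equation}\label{minu}
\psi_\mu(c)=v_\mu^*\big(\widehat\Psi(z')^{-1}\widehat\Psi(z)\,v_\mu\big).
\end{equation}
\end{theorem}

\begin{proof}
The frame $E$ is now single valued. By \eqref{cov}, a vector $v$ inserted in this frame
acts near $s$ on the state $e^{J(X)}\vac$ as $e^{J(X)}\cY((E_s)_x\,v,x)\vac$. This has no
pole. So correlators of currents in the frame $E$ are rational, with only the poles
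prescribed by the operator product expansion. They are therefore the vacuum correlators
of $\PP^1$.

A vector $v$ in the frame $K$ is the vector $\widehat\Psi_x\,v$ in the frame $E$. For the
current attached to $e\in\g$, this is the current $\Ad(\widehat\Psi)e$ plus the scalar
$(M,e)$. The first formula follows from \eqref{qbos}.

For \eqref{minu}, put $\mathsf v(t)=\exp(\sum_{k>0}\mu_{-k}t^k/k)\vac$ and
$k(t)=\widehat\Psi(x')^{-1}\widehat\Psi(x'+t)$. By \eqref{qbos}, the Taylor series of
$\psi_\mu(c)$ in $t=x-x'$ is the one-point function of $\mathsf v(t)$ at $z'$. By the
preceding paragraph, this equals $\vac^*(k\,\mathsf v(t))$.

Let $\cY(v,t)$, for $v$ in the minuscule representation, be the lattice intertwining
operator from the module of $Q-\mu$ to $V(\g)$ \cite[Ch.~12]{DL}. It satisfies
$k\,\cY(v,t)=\cY(k(t)v,t)\,k$, and
\[
\cY(v_\mu,t)\,e^{-\mu}=t^{-(\mu,\mu)}\mathsf v(t),\qquad
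\vac^*\cY(v,t)\,e^{-\mu}=t^{-(\mu,\mu)}v_\mu^*(v).
\]
Since $k(0)=1$, the element $k$ fixes $e^{-\mu}$. So
$\vac^*(k\,\mathsf v(t))=v_\mu^*(k(t)v_\mu)$. Analytic continuation in $z$, order by order
in $\hbar$, finishes the proof.
\end{proof}

\begin{remark}[The case of \cite{EGMO}]
Take $\g=\mathfrak{sl}_d$ and the standard representation, and add the trace of $\lambda$
to $L$. Then $\psi_\mu(c)$, with its exponential prefactor, is the non-perturbative wave
function of the divisor $[z]-[z']$ divided by the partition function. The vector $u_0$ is
their oscillatory argument, which they treat as being of order zero.

By \eqref{minu}, the continuations of this function to the $d$ sheets are the entries of
the row $v_\mu^*\widehat\Psi(z')^{-1}\Psi(z)$, up to constant factors. Let $z'$ tend to a
pole and remove the scalar divergence. The proof of Theorem \ref{main} shows that the
covector $v_\mu^*\widehat\Psi(z')^{-1}$ then has a limit which is nonzero modulo $\hbar$.
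A constant gauge transformation turns this limit into $(1,0,\dots,0)$. We recover the Lax
system of \cite[Theorem 7.3]{EGMO}, now for arbitrary turning points and poles.
\end{remark}

\section{Non-simply-laced Lie algebras}\label{s7}

The algebras $\bar\g=B_n,C_n,F_4,G_2$ are the fixed subalgebras of a diagram automorphism
$\sigma$ of $\g=D_{n+1},A_{2n-1},E_6,D_4$ respectively. A cameral curve for $\bar\g$ is a
cameral curve for $\g$ with $\Gamma\subset W^\sigma$ and $\sigma\lambda=\lambda$.

\begin{lemma}
The lattices $Q_p$ can be chosen to be $\sigma$-stable.
\end{lemma}

\begin{proof}
Let $1\ne w\in W^\sigma$, and pick a root $\beta=(1-w)\mu$ in the image of $1-w$. Then
$(\mu,\beta)=1$. The $\sigma$-orbit $O$ of $\beta$ consists of orthogonal roots. Any other
$\beta'\in O$ equals $\tau\beta$, for an involutive diagram automorphism $\tau$ which
commutes with $w$. Hence
\[
0=(\beta,\beta')=(\mu,\beta')+(\tau\mu,\beta)=2(\mu,\beta').
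\]
Let $s_O$ be the product of the reflections in $O$. Then $s_Ow$ fixes $\h^w$, the vector
$\mu$, and the analogous vectors for the other roots of $O$. So
$\rk(1-s_Ow)\le\rk(1-w)-|O|$. By induction, $w$ is a product of $\rk(1-w)$ reflections in
a $\sigma$-stable set of roots. These roots are necessarily independent.
\end{proof}

We make such a choice, and we take the span of the $\cA_j$ to be $\sigma$-stable. For
$\sigma$ of order $2$ this is possible because the eigenspaces in $\mathbb H$ are
symplectic. For order $3$, the complement of $\mathbb H^\sigma$ is a tensor product,
described in Appendix \ref{appB}, and we take a Lagrangian in its first factor.

We assume:
\begin{equation}\tag{I$'$}
\text{every root of $\g$ lies in some $Q_p$.}
\end{equation}
Over $\PP^1$ this holds whenever $\Gamma=W^\sigma$. Indeed the local monodromies generate
$\Gamma$, so their factorizations must contain reflections of both conjugacy classes.

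\begin{theorem}\label{fold}
Under {\rm(I$'$)} there is a $\sigma$-invariant theta function with $\Theta(0)\ne0$. Take
any such function and the canonical local factors. Then, in Theorem \ref{main}, $\Psi$
takes values in $G^\sigma$ and $L$ takes values in $\bar\g$, for a suitable pinning.
\end{theorem}

\begin{proof}
The existence of $\Theta$ is proved in Appendix \ref{appB}.

Lift $\sigma|_{Q_p}$ to an automorphism of $\fl$. After correction by the torus, it fixes
$\dot w$. It then fixes $\rho$, by Lemma \ref{local}(c). Every step of Lemma \ref{wkb} is
canonical, so the canonical local factor is $\sigma$-invariant. Hence $\psi$ is unchanged
when $\sigma$ is applied to all its arguments.

By (I$'$) we can take each $\gamma_\alpha$ to be a single thimble, with
$\gamma_{\sigma\alpha}=\sigma\gamma_\alpha$. Extend $\sigma$ linearly to $\g$ by
$e_\alpha\mapsto e_{\sigma\alpha}$. By \eqref{qbos}, this map preserves all correlators of
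currents. The poles of the two- and three-point functions determine the invariant form
and the bracket, so the map is an automorphism. It permutes the simple root vectors, so
its fixed subalgebra is $\bar\g$. Finally, it fixes $M$ and $\lambda$.
\end{proof}

Theorem \ref{crit} applies to these curves as stated, with $\delta_a$ computed in $\g$.

\section{Examples}\label{s8}

\subsection{The curves $y^2=x^{2k+1}$}

Here $\g=\mathfrak{sl}_2$, $y^\alpha=2x^{k+1/2}$ and $\delta=k$. The element $\rho$ is
conjugate to $\alpha/4$. For the canonical factor, $X_1=(\ad y)^{-1}(\rho/x)$ modulo
$\ft$.

Put $x=z^2$ and $\xi^\alpha=2(t_1z+t_3z^3+\cdots)$. Up to terms of degree at most one,
\eqref{star} shows that the coefficient of $\hbar$ in the local factor is
\[
-\frac1{16}\Res\,x^{-k-5/2}\sinh(\xi^\alpha)\,dx .
\]
For $k=0$ this is $-t_1^3/12$. It gives $\omega_{0,3}=-\frac12\prod_jdz_j/z_j^2$, the value
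found by the Eynard--Orantin recursion.

For the cusp, $k=1$, it is $-t_1^2t_3/4-t_1^5/60$. So
$\omega_5=-2\hbar\prod_jdz_j/z_j^2+O(\hbar^2)$, whereas a genus expansion would start at
$\hbar^3$.

\subsection{Higher turning points}

Let $w_p$ be a Coxeter element of order $h$. Let $y=x^{1/h}H+\cdots$ with $H\ne0$, so that
$H$ is a regular eigenvector. There are $rh$ roots, hence $\delta=0$. So \eqref{TR}
quantizes these turning points in every type, up to order $30$ for $E_8$.

The choice of $Q_p$ can matter outside type $A$. In $D_4$, let $w_p=-1$ and $y=x^{1/2}H$
with $H$ regular. Then $Q_p$ is spanned by four orthogonal roots, and it can be chosen in
three ways. Each choice has $\delta=0$ and gives a recursion which quantizes the curve.

\section{Conclusion and outlooks}

Quantization by non-perturbative wave functions needs no local genericity, while the
genus expansion needs exactly $\delta=0$. At a singular turning point the loop equations
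still hold. By Lemma \ref{grad} they leave $\delta$ polar coefficients undetermined at
each step, and these are supplied by the local factor.

We have kept condition (I) over bases of positive genus, and condition (I$'$) for
non-simply-laced algebras. All our series are formal in $\hbar$. We have not addressed
their summability, nor the identification of the partition function with an isomonodromic
tau function.

\appendix

\section{Proof of Proposition \ref{boson}}\label{appA}

We first fix $P_0$ and a block $\Phi$, and construct $\Theta$ from them.

\subsection{Removing the poles}

As a function of one Cartan insertion, a correlator is an equivariant meromorphic form on
$\Sigma$. It is holomorphic above $S$, since $\ft_+$ and the non-negative modes of
$\h^{w_p}$ kill $\vac$. Its remaining poles are given by the operator product expansion,
and they are cancelled by dividing by $\mathcal G$.

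Each coefficient of the quotient is thus a symmetric holomorphic differential. So there
is a unique formal power series $F_\gamma(u)$ such that
\[
\big\langle\sO(\gamma)\,e^{J(\mathbf e)}\big\rangle
=\mathcal G(\gamma;\mathbf e)\,F_\gamma(\eta(\mathbf e)).
\]
By (F3), the correlator and $\cE$ have the same orders along the diagonals. Hence the
coefficients of $F_\gamma$ are holomorphic in the endpoints over $U$, even when these
collide.

Move one endpoint $z$, of charge $\beta$. By (F3), the derivative of the correlator is the
regular part at $z$ of an additional insertion $J^\beta$. This insertion acts by
$\omega_\gamma^\beta+B^\beta(\cdot,\mathbf e)+\eta^\beta\cdot\partial_u$. By \eqref{dE},
the first two terms give the logarithmic derivative of $\mathcal G$. Therefore
\begin{equation}\label{ode}
dF_\gamma=d\eta(\gamma)\cdot\partial_uF_\gamma .
\end{equation}

When the first arc of $\gamma$ shrinks to a point, $F_\gamma$ tends coefficientwise to the
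series of the chain without that arc. For an ordinary arc this follows from (F3). For a
thimble it follows from Lemma \ref{local}(b). In both cases we use the normalization of
$\cE$.

\subsection{Convergence and quasi-periodicity}

Choose $\bar g$ roots $\alpha_i$ and points $o_i$ such that the matrix
$(\eta_j^{\alpha_i}(o_i))$ is invertible. Let $\kappa=\sum_i\alpha_i\otimes[o_i,z_i]$ with
$z_i$ near $o_i$. Then $t=\eta(\kappa)$ is a local coordinate system, and it covers a ball
of some radius $\varrho$ around $0$.

For any $\gamma$, the function $t\mapsto F_{\kappa+\gamma}(0)$ is holomorphic on this
ball. By \eqref{ode}, its Taylor series at $t$ is $F_{\kappa+\gamma}$. So every $F_\gamma$
converges on the ball of radius $\varrho$, and its expansion at any point of that ball is
again a series $F_{\gamma'}$. It can therefore be continued along every path, and it is
entire.

Put $\Theta_\Phi=F_0$. By \eqref{ode}, the function $F_\gamma(u-\eta(\gamma))$ does not
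depend on the endpoints. Shrinking the arcs one at a time, we find
$F_\gamma(u)=\Theta_\Phi(u+\eta(\gamma))$. This is \eqref{bos} for $\Theta_\Phi$.

If $\gamma$ is a cycle, then $\sO(\gamma)$ is a nonzero scalar and
$\omega_\gamma=2\pi i\,n(\gamma)\cdot\eta$. Comparing \eqref{bos} for $\gamma$ and for $0$
gives \eqref{theta}, with $\chi(\gamma)=\sO(\gamma)/\cE(\gamma)$. This multiplier does not
depend on $\Phi$.

Suppose that $\Theta_\Phi=0$. By (I), every product of root currents is a multiple of some
$\sO(\gamma)$. So all correlators of currents vanish, and $\Phi=0$ by (F2). Thus
$\Phi\mapsto\Theta_\Phi$ is injective.

In particular a theta function exists. The consistency of \eqref{theta} then forces
$\Lambda$ to be contained in its dual lattice $\Lambda^*$.

\subsection{Counting theta functions}

The solutions of \eqref{theta} with multiplier $\chi$ form a space of dimension
$[\Lambda^*:\Lambda]^{1/2}$ \cite[\S3.2]{BL}. We claim that
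\begin{equation}\label{index}
[\Lambda^*:\Lambda]\le|Q^*/Q|^{2g(C)} .
\end{equation}

Remove small discs around $S$. Choose a cell decomposition in which each boundary circle
consists of one vertex and one edge. By Poincar\'e duality, an element of $\Lambda^*$ is
represented by a cocycle $c$ with coefficients in $\h_\R$, which vanishes on the boundary
edges and is integral on cycles.

Modulo $\Z$, the value of $c$ on a cellular chain with coefficients in $Q$ depends only on
the boundary of the chain, taken in $Q/Q_p$ at the boundary vertices. The group $\R/\Z$ is
divisible. So there is a $0$-cochain $b$, with $(b,Q_p)\subset\Z$ at those vertices, such
that $c-db$ takes values in $Q^*$. By \eqref{prim}, the values of $c-db$ on the boundary
edges lie in $Q_p$.

Consider the group of all $Q^*$-valued cocycles with boundary values in $Q_p$. We have
shown that its image in $\mathbb H$ contains $\Lambda^*$. Reduction modulo $Q$ maps this
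group to $H^1(C,Q^*/Q)$, which has order $|Q^*/Q|^{2g(C)}$.

An element of the kernel becomes $Q$-valued after subtracting the coboundary of a
$Q^*$-valued cochain. Its boundary values stay in $Q_p$, again by \eqref{prim}. It is then
Poincar\'e dual to a cycle. This proves \eqref{index}.

By (F1), \eqref{index} and injectivity, every theta function with multiplier $\chi$ is of
the form $\Theta_\Phi$. Moreover $\Lambda$ is unimodular when $C=\PP^1$.

\subsection{Changing the multiplier}

Any other multiplier differs from $\chi$ by a character of $\Lambda$. Such a character
has the form $\exp\int\kappa$, where $\kappa$ is a smooth closed equivariant $\h$-valued
form vanishing near $\pi^{-1}(S)$.

Replace $\nabla_0$ by $\nabla_0-\kappa$. This gives another admissible bundle $P_0$, with
the same local models. Parallel transport of $e_\alpha$ along a path $c$ is multiplied by
$\exp\int_c\kappa^\alpha$. So for a cycle $\gamma$, the scalar $\sO(\gamma)$ is multiplied
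by $\exp\int_\gamma\kappa$, while $\cE(\gamma)$ is unchanged. Hence every multiplier
occurs, and the proposition is proved. \qed

\section{Invariant theta functions}\label{appB}

Let $\mathcal H$ be the positive Hermitian form on $\C^{\bar g}\cong\mathbb H$ whose
imaginary part is, up to sign, the intersection form. Let $\chi$ be a unitary
semicharacter of $\Lambda$, so that
$\chi(\gamma+\gamma')=(-1)^{\gamma\cdot\gamma'}\chi(\gamma)\chi(\gamma')$. The series
\[
\vartheta_\chi(u)=\sum_{\gamma\in\Lambda}\overline{\chi(\gamma)}\,
e^{-\pi\mathcal H(u,\gamma)-\frac\pi2\mathcal H(\gamma,\gamma)}
\]
is a canonical theta function in the sense of \cite[\S3.2]{BL}. After multiplication by a
$\sigma$-invariant Gaussian it satisfies \eqref{theta}.

Unfolding the sum shows that the $L^2$ product with $\vartheta_\chi$ is a positive
multiple of evaluation at $0$. So $\vartheta_\chi(0)>0$ as soon as some canonical theta
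function for $\chi$ is nonzero at $0$.

Suppose that $\chi$ is invariant and that $(1-\sigma)\Lambda\subset\Lambda'\subset\Lambda$.
For every unitary character $\kappa$ of $\Lambda/\Lambda'$, the function
$\vartheta_{\chi\kappa}$ is invariant. The average of $\vartheta_{\chi\kappa}(0)$ over
$\kappa$ is
\[
\sum_{\gamma\in\Lambda'}\overline{\chi(\gamma)}\,e^{-\frac\pi2\mathcal H(\gamma,\gamma)} .
\]
It is enough to choose $\chi$ and $\Lambda'$ so that this sum is nonzero.

\emph{Order $2$.} Take $\Lambda'=(1-\sigma)\Lambda$. The intersection form is even on
$\Lambda'$, so some semicharacter $\chi$ is trivial on $\Lambda'$. It is invariant,
because $\gamma\cdot\sigma\gamma=0$. All terms of the sum are then positive.

\emph{Order $3$.} The lattice $Q'=(1-\sigma)Q$ is the root lattice $A_2$ with doubled
form, and $W^\sigma$ acts on it through a sign character $\varepsilon$. If
$\varepsilon(w_p)=-1$, then $Q_p$ contains an orbit of three roots, and hence contains
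$Q'$. Otherwise $(1-\sigma)Q_p=0$.

Let $\Lambda'$ be the lattice of classes of cycles with coefficients in $Q'$, allowed to
end where $\varepsilon(w_p)=-1$. Then $(1-\sigma)\Lambda\subset\Lambda'\subset\Lambda$.
Moreover $\Lambda'=N\otimes Q'$, where $N$ is the corresponding lattice for the local
system $\Z_\varepsilon$. The intersection form on $N$ is half-integral. After doubling it,
we can identify $\Lambda'$ with
\[
\{(\gamma_1,\gamma_2,\gamma_3)\in N^3:\ \gamma_1+\gamma_2+\gamma_3=0\},
\]
on which $\sigma$ acts by cyclic permutation.

Take a canonical theta function $\vartheta$ for $N$ with $\vartheta(0)\ne0$. The
restriction of $\vartheta(u_1)\vartheta(u_2)\vartheta(u_3)$ is a canonical theta function
for $\Lambda'$ which is nonzero at $0$. Its semicharacter is
$(-1)^{\gamma_1\cdot\gamma_2}$. This is the only invariant $\pm1$-valued semicharacter of
$\Lambda'$, because $(1-\sigma)\Lambda'\supset3\Lambda'$.

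The number of $\pm1$-valued semicharacters of $\Lambda$ is a power of $2$, so one of them
is $\sigma$-invariant. We take it as $\chi$. Its restriction to $\Lambda'$ is the
semicharacter just found, so the sum is positive. \qed

\end{document}
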